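# The Contiguous Art Gallery Problem in Quasi-Linear Bit Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contiguous art gallery problem is in P, and it can be solved with $O(n\log n)$ unit-cost operations on real numbers. Those operations involve very long numbers, so in exact arithmetic the fastest known algorithm takes quadratic time. We give a deterministic algorithm that uses $\tilde O(nb)$ bit operations for a polygon with $n$ vertices and $b$-bit coordinates. The key fact is that at least a quarter of the points of every closed greedy orbit lie in an explicit set of at most $3n$ points.

## 1. Introduction

Let $P$ be a simple polygon with $n$ vertices, whose coordinates are fractions with numerators and denominators of at most $b$ bits. The *contiguous art gallery problem* asks for the least number $k$ of boundary chains that cover $\partial P$, each entirely visible from some point of $P$.

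We count bit operations on a RAM with logarithmic cost, and $\tilde O$ hides factors polylogarithmic in $nb$. Since the vertices are distinct, $\log n=O(b)$.

### Previous results

Robson, Spalding-Jamieson and Zheng [1] proved that the problem is in P, as did Merrild et al. [2] and Biniaz et al. [3]. The best of these algorithms use $O(kn^5\log n)$ arithmetic operations. De Berg, Conradi, van der Hoog and Staals [4] reduced this to $O(kn^2\log^2 n)$. De Berg, Conradi, van der Hoog and Rotenberg [5] then obtained $O(n\log n)$ on the real RAM, with a matching lower bound for algebraic computation trees.

This does not settle the cost in bits, which is the measure behind the theorem of [1]. The algorithm of [5] computes a greedy solution explicitly and works with compositions of up to $k$ Möbius maps at unit cost. Charging for these $O(kb)$-bit numbers gives $\tilde O(nkb)$, and I know of no better bit bound. The growth really occurs: Section 8 gives polygons with $b=O(\log n)$ in which one greedy solution takes $\Omega(n^2)$ bits to write down.

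### New result

**Theorem 1.** There is a deterministic algorithm that computes, in $\tilde O(nb)$ bit operations, the optimum $k$ and an $O(b)$-bit boundary point from which the greedy algorithm is optimal. No general position assumption is needed.

Within the same bound it finds the edges containing all chain endpoints of this solution, and the exact endpoints and guard of any one prescribed chain. All chains and guards can be listed in $\tilde O(nb+k^2b)$ bit operations.

This improves membership in P to quasi-linear bit complexity. It saves a factor of $k$, which can be $\Theta(n)$, over the exact implementation of [5]. We do not address the separation and carving problems of [1].

### Ideas and credit

The greedy map comes from [1–3], and its piecewise Möbius form from [1, 5]. The authors of [4] distinguish guards by whether their chain subtends an angle above $\pi$. By examining the guard of a blocking reflex vertex, they show that some optimal solution has *one* endpoint in a small candidate set. In [5] this set has linear size.

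We strengthen that idea to a *constant fraction* of the endpoints (Theorem 6). A token scheme then finds the optimum with $O(n)$ greedy steps in total. We perform $t$ consecutive steps in $\tilde O(tb)$ time by a recursion modelled on the half-GCD algorithm [9]. It replaces long numbers by short equivalent ones, in the spirit of Frank and Tardos [11].

## 2. Preliminaries

The polygon $P$ is closed, and $p$ *sees* $q$ if the segment $pq$ lies in $P$. Parametrize $\partial P$ counterclockwise by $\mathbb R$ with period $n$, linearly on each edge and with the vertices at the integers. We use the same letter for a parameter and its point. "Left of" allows collinearity unless we say "strictly".

For $u<v$ we use two sets:

- $V(u,v)$ is the set of *guards* of $[u,v]$, the points that see the whole chain.
- $K(u,v)$ is the intersection of the closed left half-planes of the edges that overlap $[u,v]$ in positive length.

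Clearly $V(u,v)\subseteq K(u,v)$. If all $n$ half-planes have a common point, then $P$ is star-shaped and $k=1$. We test this by planar linear programming and assume from now on that it fails.

The *greedy map* is
$$F(u)=\max\{v: V(u,v)\ne\emptyset\}.$$
Visibility is a closed relation, so the maximum exists and $F$ is upper semicontinuous. The map is nondecreasing, hence right-continuous, and
$$F(u+n)=F(u)+n,\qquad \lfloor u\rfloor+2\le F(u)\le\lfloor u\rfloor+n-1.$$

Any cover can be trimmed to a partition. By monotonicity, $k$ is therefore the least integer such that $F^k(x)\ge x+n$ for some $x$. A *closed orbit* is a sequence $x_0<\dots<x_m=x_0+n$ with $x_{i+1}=F(x_i)$.

**Lemma 2.** Either $F^k(0)\ge n$, or there is a closed orbit with $k$ steps.

*Proof.* Let $G(x)=F^k(x)-n$ and suppose $G(0)<0$. By periodicity, $Y=\{y\le0:G(y)\ge y\}$ is nonempty. Let $x=\sup Y$. Monotonicity gives $x\le G(x)<0$ and $G(G(x))\ge G(x)$. Thus $G(x)\in Y$, so $G(x)=x$. ∎

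Write $S(p,q)$ for the shortest path from $p$ to $q$ in $P$. We use the following standard facts about simple polygons (see [6, 7]).

**(G1)** Shortest paths are unique. They bend only at reflex vertices, and both polygon edges at a bend lie in the closed convex angle formed by the path. A path joining boundary points $p,q$ meets every path joining the chain $[p,q]$ to the complementary closed chain.

**(G2)** If $g$ sees $p$ and $q$, then it sees all of $S(p,q)$, which is a convex chain in the triangle $pgq$. Hence $V(u,v)$ contains the shortest path between any two of its points. Also, the visible part of an edge is a closed segment or empty. If $g$ sees a point of an edge and lies on its line, it sees the whole edge.

**(G3)** The boundary points other than $g$ that are visible from $g$ occur along $\partial P$ in weakly counterclockwise order around $g$, making one turn.

**(G4)** Suppose $g$ sees a non-vertex boundary point $v$ but not the points just after it. Then the hidden open chain starting at $v$ ends at a vertex $r$ in the open segment $gv$. This chain and the segment $rv$ bound a simple polygon $D\subset P$ with $g\notin D$. Every path from $D$ to $P\setminus D$ meets $rv$.

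**(G5)** Let $\mathcal A$ be the arrangement of all lines through two vertices of $P$. Visibility is combinatorially constant on each relatively open cell $\sigma\subset P$ of $\mathcal A$. That is, an edge is partly visible from all of $\sigma$ or from none of it. Each end of its visible part is, throughout $\sigma$, either a fixed endpoint of the edge or the projection of the viewpoint through a fixed intermediate vertex onto the edge's interior.

The arrangement $\mathcal A$ is used only in the analysis. We need two more elementary lemmas.

**Lemma 3.** Let $\Gamma$ be a closed polygonal path in $P$, and let $z\in\mathbb R^2$ be left of every edge of $\Gamma$. If $z\in\Gamma$, or if $\Gamma$ is not contained in a line, then $z$ sees all of $\Gamma$.

*Proof.* Consider the triangles spanned by $z$ and the edges of $\Gamma$. The winding number of $\Gamma$ about a generic point is the number of these triangles containing it. The winding number is zero outside $P$, so every nondegenerate triangle lies in $P$.

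If all the triangles are degenerate and $z\notin\Gamma$, then $\Gamma$ lies on a ray from $z$, which is excluded. So $z$ sees some point of $\Gamma$. If $z$ sees one point of an edge collinear with it, it sees that whole edge. Visibility therefore propagates along $\Gamma$. ∎

**Lemma 4.** Let $v$ be a non-vertex boundary point, and let $vyz$ be a triangle in $P$ with $z$ strictly left of the directed line $vy$. Then $z$ sees $v+\varepsilon$ for all small $\varepsilon>0$.

*Proof.* Measure angles at $v$ from the forward direction of its edge. The angles of $y$ and $z$ satisfy $0\le\theta_y<\theta_z\le\pi$. So the segment from $z$ to $v+\varepsilon$ lies in the union of the triangle and a small half-disc of $P$ centred at $v$. ∎

## 3. Closed orbits contain many anchors

Write $F(i^-)$ for the left limit of $F$ at $i$. The set of *anchors* is
$$C=\mathbb Z\ \cup\ \{F(i):i\in\mathbb Z\}\ \cup\ \{F(i^-):i\in\mathbb Z\}.$$
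It is periodic, with at most $3n$ points per period.

**Lemma 5.** If $v=F(u)\notin C$, then $S(u,v)$ is a left-turning convex chain with at least one bend, and it avoids the open chain $(u,v)$.

*Proof.* Neither $u$ nor $v$ is an integer. Let $e$ and $f$ be their edges, and take $g\in V(u,v)$. By maximality, $g$ does not see the points just after $v$. It does not see all of $e$ either, since otherwise $v=F(\lfloor u\rfloor)$. By (G2), $g$ is strictly left of both $e$ and $f$.

Since $v<F((\lfloor u\rfloor+1)^-)$, there are $u'>u$ in the interior of $e$ and $v'>v$ in the interior of $f$ with a guard $g'\in V(u',v')$. The chains $[u,v]$, $[u',v]$ and $[u',v']$ overlap the same edges, so they have the same set $K$.

Measure directions around $g$, with $u$ in direction $0$ and $v$ in direction $\theta$. The rays from $g$ leave $P$ at $u$ and at $v$, so $0<\theta<2\pi$. By (G3), all points of $[u,v]$ other than $g$ have directions in $[0,\theta]$.

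*Step 1: $\theta>\pi$.* Suppose $\theta\le\pi$. Apply Lemma 3 to the chain $[u,v]$ closed up by $vg$ and $gu$. This gives:

$(*)$ Every $z\in K$ in the closed sector $[0,\theta]$ at $g$ sees the chain $[u,v]$ and the segment $gv$.

We find such a $z$ that also sees beyond $v$, contradicting $v=F(u)$. Take $r$ and $D$ from (G4), and note that $v'\in D$.

Suppose $g'\in D$. The path $S(g,g')$ lies in $V(u',v)\subseteq K$ and meets $rv$ at some point $z$. The polygon $D$ has a convex angle at $v$, so it contains the triangle with corners $r,v,v+\varepsilon$ for small $\varepsilon$. Hence $z$ sees $v+\varepsilon$.

Suppose $g'\notin D$. The segment $g'v'$ meets $rv$ at a point other than $g'$, and $v'$ is strictly left of the directed line $gv$. So $g'$ is strictly right of that line, and it has a direction $\delta\in(\theta-\pi,\theta)$.

Consider a defining half-plane of $K$ whose boundary passes through $g$. Its boundary has a direction $\varphi\in[0,\theta]$, and it contains direction $\delta$. If $\delta<0$, then $\varphi-\pi<\delta<0\le\varphi$. In that case the half-plane consists of the directions $[\varphi-\pi,\varphi]$, so it contains direction $0$.

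Thus a point $z$ close to $g$ in direction $\max(\delta,0)$ lies in $K$. This direction is in both $[0,\theta]$ and $(\theta-\pi,\theta)$. By $(*)$, the triangle $vgz$ lies in $P$. By Lemma 4, $z$ sees $v+\varepsilon$. This completes Step 1.

*Step 2: there is a bend.* By Step 1, $g$ is strictly right of the directed line $uv$. If $S(u,v)$ were straight, the triangle $vug$ would lie in $P$, and Lemma 4 would let $g$ see beyond $v$. So the path bends, and by (G2) it turns left.

*Step 3: the open chain is avoided.* Since $g$ is strictly left of $e$ and $f$, points of the open chain other than $g$ have directions in $(0,\theta)$. The path $S(u,v)$ lies in the sector $[\theta,2\pi]$. So the only possible common point is $g$.

If $g$ were a common point, the path would bend there. By (G1), the polygon edges at $g$ would lie in the sector $[\theta,2\pi]$. But they contain other points of the open chain, a contradiction. ∎

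**Theorem 6.** In every closed orbit $x_0,\dots,x_m$, at least $m/4$ of the points $x_1,\dots,x_m$ are anchors.

*Proof.* Call an index $i\in\{0,\dots,m-1\}$ *loose* if $x_{i+1}\notin C$. Put $S_i=S(x_i,x_{i+1})$ and fix guards $g_i\in V(x_i,x_{i+1})$.

*Pockets.* For loose $i$, Lemma 5 shows that $[x_i,x_{i+1}]$ and $S_i$ bound a simple polygon, which lies to the right of $S_i$. Remove $S_i$ from this polygon and call the rest $R_i$. Then $R_i$ is a component of $P\setminus S_i$, and it meets $\partial P$ exactly in $(x_i,x_{i+1})$.

These sets are pairwise disjoint. Indeed, let $i\ne j$ be loose. The endpoints of $S_j$ are outside $R_i$. If $S_j$ entered $R_i$, it would meet $S_i$ both before and after, contradicting uniqueness of shortest paths. So $R_i$ lies in one component of $P\setminus S_j$. That component contains $(x_i,x_{i+1})$, so it is not $R_j$.

For each loose $i$, choose a bend $t_i$ of $S_i$, and let $A_i$ be the closed convex angle of the path there. By convexity, $S_i\subset A_i$. The bend is a left turn, so all points near $t_i$ and outside $A_i$ belong to $R_i$. They fill an angle greater than $\pi$, so the vertices $t_i$ are distinct.

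*Charging.* Charge each loose $i$ to the index $j$ whose chain $(x_j,x_{j+1}]$ contains $t_i$. We claim that $j$ is not loose and that
$$t_i=x_{j+1},\qquad\text{or}\qquad t_i=g_j,\qquad\text{or}\qquad g_j\in R_i. \tag{1}$$

If $t_i=x_{j+1}$, then $x_{j+1}$ is a vertex and the claim holds. So let $t_i$ lie in the open chain $(x_j,x_{j+1})$. Then $j\ne i$ by Lemma 5.

By (G1), $S_j$ meets the part of $S_i$ from $x_i$ to $t_i$, and also the part from $t_i$ to $x_{i+1}$. By uniqueness it contains the subpath between the two meeting points, and hence it contains $t_i$. By Lemma 5, $j$ is not loose.

The guard $g_j$ is left of both edges at the reflex vertex $t_i$. So it lies in the reflection, through $t_i$, of the convex angle spanned by those edges. That angle is contained in $A_i$ by (G1). If $g_j\ne t_i$, the segment $(t_i,g_j]$ therefore avoids $A_i$, and hence avoids $S_i$. It lies in $P$ and starts in $R_i$, so $g_j\in R_i$. This proves the claim.

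For fixed $j$, each alternative in (1) holds for at most one loose $i$. So there are at most three loose indices for each non-loose one. ∎

## 4. The greedy map has short rational breakpoints

We need the breakpoints of $F$ to be rational, whereas [1] allows quadratic irrationals. We need no bound on their number. All parameters handled by our algorithm lie in $[0,30n^2]$.

**Proposition 7.** For a suitable absolute constant $c_0$, the integer $H=2^{c_0b}$ is at least $40n^2$ and has the following properties.

1. Let $p<q$ be consecutive fractions of denominator at most $H$ in $[0,30n^2]$. On $[p,q)$,
$$F(x)=\frac{a_1x+a_2}{a_3x+a_4}$$
with integers $|a_i|\le H$. Either the map is invertible or $a_1=a_3=0$.
2. Every anchor is a fraction of denominator at most $H$.

*Proof.* Let $\Sigma$ consist of the integers and the parameters at which an edge is crossed transversally by a line through a vertex of $P$ and another vertex of $\mathcal A$. Vertices of $P$ are themselves vertices of $\mathcal A$. The set $\Sigma$ is discrete, and its elements have denominators $2^{O(b)}$.

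Let $\mathcal M$ be the family of nonconstant maps that project an edge through a vertex onto a line of $\mathcal A$, and then through a vertex onto an edge. In our parameter range, these are Möbius maps with integer coefficients of size $2^{O(b)}$.

*Claim A. If $u\notin\Sigma$ and $v=F(u)\notin\Sigma$, then near $u$ the map $F$ equals an increasing member of $\mathcal M$.*

Let $g\in V(u,v)$ and let $\sigma$ be its cell. For $y\in\sigma$, let $\alpha(y)$ be the first point that $y$ sees on the edge of $u$. Let $\beta(y)$ be the last point it sees on the edge of $v$. By (G5), these functions are continuous and $y$ guards $[\alpha(y),\beta(y)]$.

We have $\beta(g)=v$, so $\beta$ is the projection through a vertex $r'$ strictly between $g$ and $v$. As $v\notin\Sigma$, the line $gv$ contains no vertex of $\mathcal A$ except $r'$. So $\sigma$ is neither a vertex nor an edge on that line. Therefore $\beta$ takes larger values arbitrarily near $g$.

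Maximality of $v$ now forces $\alpha(g)=u$. Thus $\alpha$ is the projection through a vertex $r$ strictly between $g$ and $u$, and the line $gu$ contains no other vertex of $\mathcal A$.

The lines $gu$ and $gv$ differ. Otherwise $r=r'$, so $u$ and $v$ lie on one ray from $g$, and that ray leaves $P$ at the nearer of them. If $\sigma$ were two-dimensional, we could move along the line $gu$ and increase $\beta$ while keeping $\alpha=u$. So $\sigma$ is an edge of $\mathcal A$, transversal to both lines.

Every point of $V(u,v)$ is thus a crossing of a line of $\mathcal A$ with a line through $u$ and a vertex. So $V(u,v)$ is finite. It is connected by (G2), and therefore equals $\{g\}$.

The map $M=\beta\circ\alpha^{-1}\in\mathcal M$ satisfies $M(u)=F(u)$, and $M\le F$ near $u$. Since $F$ is nondecreasing, $M$ is increasing. Since $F$ is upper semicontinuous, it is continuous at $u$.

For $u_1$ near $u$ we thus have $u_1,F(u_1)\notin\Sigma$, and the argument above applies to $u_1$. Its unique guard $g_1$ lies on an edge of $\mathcal A$. By compactness, $g_1\to g$ as $u_1\to u$, so this edge is $\sigma$. Hence $\alpha(g_1)=u_1$ and $F(u_1)=\beta(g_1)=M(u_1)$. This proves Claim A.

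*Claim B. The map $F$ is continuous outside $\Sigma$.*

Suppose $u\notin\Sigma$ and $F(u^-)<F(u)$. The backward greedy map $v\mapsto\min\{w:V(w,v)\ne\emptyset\}$ equals $u$ throughout $(F(u^-),F(u))$. Choose $v\notin\Sigma$ in this interval. Claim A for the mirror image of $P$ says that the backward map is strictly increasing near $v$. This contradiction proves Claim B.

Let $\Sigma'$ consist of $\Sigma$ and its preimages under the maps in $\mathcal M$. Its elements also have denominators $2^{O(b)}$. Let $J$ be an open interval that avoids $\Sigma'$.

If $F(J)\subseteq\Sigma$, then $F$ is constant on $J$ by Claim B. Otherwise take a component of the open set $\{u\in J:F(u)\notin\Sigma\}$. By Claim A, $F$ equals a single $M\in\mathcal M$ on it. An endpoint $w$ of this component inside $J$ would satisfy $M(w)=F(w)\in\Sigma$, and so $w\in\Sigma'$. Hence the component is all of $J$.

Right-continuity extends each formula to the left endpoint of its interval, which gives statement 1. Each of $F(i)$ and $F(i^-)$ is the value at $i$ of one of these formulas. Enlarging $c_0$ gives statement 2. ∎

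## 5. One greedy step

An *$N$-cell* is either a single fraction of denominator at most $N$, or the open interval between two consecutive such fractions. We use the following known results on numbers with $O(L)$ bits.

- Rational arithmetic takes $\tilde O(L)$ time. So does finding the $N$-cell of a rational for $N=2^{O(L)}$, by fast continued fractions [9].
- The real roots of an integer polynomial of bounded degree can be enclosed in rational intervals of a prescribed length $2^{-O(L)}$ in $\tilde O(L)$ time [10].

A *primitive* is a sign test of a bounded-degree polynomial in $O(1)$ input coordinates and query parameters. We build two standard structures, using $n\,\mathrm{polylog}\,n$ primitives and hence $\tilde O(nb)$ time. Each answers a query with $\mathrm{polylog}\,n$ primitives and pointer operations.

The first is the shortest-path structure of Guibas and Hershberger [6], with point location and without path lengths. It decides whether two points lie in $P$ and see each other. It also returns the first and last edge of their shortest path.

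The second is a balanced tree over the edges, in which each node stores the envelopes of its half-planes. It minimizes a linear function over $K(u,v)$ intersected with $O(1)$ further half-planes, or reports that this set is empty. To answer a query, take the $O(\log n)$ envelopes that describe $K(u,v)$. Evaluating them on a vertical line tells on which side an optimum lies, as in planar linear programming [8]. Binary search in each envelope then leaves $O(\log n)$ constraints, which we handle by brute force. We always optimize within the bounding box of $P$.

**Lemma 8.** Given $u<v<u+n$ and their edges, we can find a point of $V(u,v)$, or report that none exists, with $\mathrm{polylog}\,n$ primitives.

*Proof.* Put $K=K(u,v)$ and $S=S(u,v)$, and let $\ell$ be the directed line $uv$. A point $z\in K$ that sees $u$ and $v$ is a guard: apply Lemma 3 to the chain closed up by $vz$ and $zu$. So it suffices to compute a few candidates in $K$ and test their visibility.

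- If $S$ is straight, one candidate is the point of $K\cap\ell$ nearest the midpoint of $uv$. Let $W$ range over the two closed half-planes bounded by $\ell$.
- If $S$ bends, extend its end edges to rays from $u$ and from $v$. By (G2), no guard exists unless these meet at a point $a\notin\ell$. Let $W=a+\mathrm{cone}(a-u,a-v)$. This is the set of points $y$ whose triangle $uyv$ contains $a$.

For each $W$, a point of $K\cap W$ nearest $\ell$ is a candidate, if that set is nonempty.

Suppose a guard $g$ exists. We show that some candidate succeeds. If $g\in\ell$, then $S$ is straight, and the first candidate lies on the segment spanned by $u,v,g$. It therefore sees $u$ and $v$. The first candidate also succeeds if $S$ is straight and meets $K$.

Exclude these cases. By (G2), $g$ lies in one of the regions $W$. Let $z$ be the candidate for that region. The convex chain $S$ has all of $W$ on one side of each of its edges: the right side if $g$ is right of $\ell$, and the left side otherwise.

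*Case 1: $g$ is strictly right of $\ell$.* Apply Lemma 3 to the chain $[u,v]$ followed by $S$ reversed. This closed path is not contained in $\ell$, because $g\in K$. So $z$ is a guard.

*Case 2: $g$ is strictly left of $\ell$.* Let $h$ be a defining half-plane of $K$, and let $p\ne g$ be a point of the chain in the interior of the corresponding edge. By (G3), the ray $gp$ lies in the angle $ugv$, so it meets $S$ at a point $q$. Either the ray runs along $\partial h$, or it leaves $P$ at $p$. Since $g$ sees $q$, in both cases $q\in h$.

If $h$ contains neither $u$ nor $v$, then $S$ must bend. As $q$ lies in the triangle $uav$, we get $a\in h$, and then $W\subseteq h$. So every defining half-plane contains $u$, or $v$, or all of $W$. When $S$ is straight, it contains $u$ or $v$.

Next, $z\notin\ell$. This is clear if $S$ bends. If $S$ is straight and $z\in\ell$, then the point of $uv$ nearest $z$ lies in every defining half-plane, which we excluded.

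The triangles $ugv$ and $uzv$ intersect in a triangle $uyv$, and $y\in W$. The point $y$ is $g$, or $z$, or the crossing of $gu$ with $zv$, or the crossing of $gv$ with $zu$. So any half-plane that contains $g$, $z$ and one of $u,v$ also contains $y$. Thus $y\in K\cap W$.

The choice of $z$ forces $y=z$, so $z$ lies in the triangle $ugv$. Lemma 3, applied to $S$ closed up by $vg$ and $gu$, shows that $z$ sees $u$ and $v$. ∎

**Proposition 9.** Let $L\ge b$ and let $u$ be a rational with $O(L)$ bits. Then $F(u)$ and a guard of $[u,F(u)]$ can be computed in $\tilde O(L)$ time.

*Proof.* By Proposition 7, $F(u)$ has denominator at most some known $N=2^{O(L)}$. Lemma 8 decides whether $v\le F(u)$ in $\tilde O(L)$ time for any $O(L)$-bit $v$. Find $j=\lfloor F(u)\rfloor$ by binary search.

Now use parametric search [8]. Maintain a half-open interval $I$ containing $F(u)$, initially $[j,j+1)$. Simulate Lemma 8 with a symbolic $v$ in the interior of $I$. Each primitive asks for the sign of a bounded-degree polynomial in $v$ with $O(L)$-bit coefficients.

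Unless that polynomial is identically zero, enclose its real roots in intervals shorter than $N^{-2}$. Compare $F(u)$ with those interval endpoints that lie in $I$, and shrink $I$ accordingly. If $I$ becomes shorter than $N^{-2}$, then $F(u)$ is its only fraction of denominator at most $N$, and we recover it and stop. Otherwise the sign is constant on the interior of $I$, and the simulation continues.

If the simulation finishes, its answer holds throughout the interior of $I$. That interior contains values above $F(u)$, so the answer is "no guard". Hence $F(u)$ is the left endpoint of $I$.

There are $\mathrm{polylog}\,n$ calls to Lemma 8 in all. One more call gives the guard. ∎

Each $H$-cell lies in one interval $[p,q)$ of Proposition 7. Its *matrix* is the coefficient matrix of the formula there, in lowest terms. We obtain it in $\tilde O(b)$ time by evaluating $F$ at three points of $[p,q)$ and interpolating.

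## 6. Many greedy steps

The iterate $F^i(x)$ can have $\Theta(i)$ bits or more, so we must avoid computing every iterate. Put $N_t=(2H)^{t+2}$.

**Lemma 10.** If $x$ and $y$ lie in the same $N_t$-cell, then $F^i(x)$ and $F^i(y)$ lie in the same $H$-cell for $0\le i\le t$.

*Proof.* We may assume that the cell is an open interval $I$. Suppose inductively that $F^j(I)$ lies in one $H$-cell for each $j<i$. Then $F^i$ is given on $I$ by a product of $i$ matrices, with entries at most $(2H)^i$ in absolute value.

If this map is constant, we are done. Otherwise it is invertible and continuous on $I$. Suppose $F^i(I)$ contained a fraction $p/q$ with $q\le H$. Then $|p|\le H^2$, and the preimage of $p/q$ has denominator at most
$$(2H)^i(H^2+H)\le N_t.$$
No such fraction lies in $I$. So the interval $F^i(I)$ lies in one $H$-cell. ∎

**Proposition 11.** Given $t\ge1$ and a rational $x$ with $O(tb)$ bits, we can compute in $\tilde O(tb)$ time the $H$-cells of $x,F(x),\dots,F^{t-1}(x)$, the product of their matrices, and the exact value $F^t(x)$.

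*Proof.* For $t=1$, find the cell and its matrix directly. For $t>1$, proceed as follows.

1. Replace $x$ by the midpoint $y$ of its $N_t$-cell. Then $y$ has $O(tb)$ bits, with a constant that does not depend on $x$. By Lemma 10, the required cells and matrices are unchanged.
2. Recurse on $y$ for $\lceil t/2\rceil$ steps, obtaining $y'=F^{\lceil t/2\rceil}(y)$.
3. Recurse on $y'$ for $\lfloor t/2\rfloor$ steps.
4. Concatenate the lists of cells and multiply the two matrices. Apply the product to the original $x$ to get $F^t(x)$.

The running time satisfies $T(t)\le T(\lceil t/2\rceil)+T(\lfloor t/2\rfloor)+\tilde O(tb)$ and $T(1)=\tilde O(b)$. Hence $T(t)=\tilde O(tb)$. ∎

## 7. Proof of Theorem 1

**Step 1: anchors.** Compute $F(i)$ for one period of integers $i$. Obtain $F(i^-)$ by applying to $i$ the matrix of the cell $(i-1/H,i)$. Reduce the anchors modulo $n$ and sort them.

**Step 2: links.** Give four tokens to each anchor in $[0,2n)$, and process these anchors in increasing order. Suppose the current anchor $c$ holds $\tau$ tokens. Find the least $d$ with $1\le d\le\tau$ and $F^d(c)\in C$.

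- If $d$ exists, record a *link* $c\to F^d(c)$ of length $d$. Destroy $d$ tokens and pass the rest to $F^d(c)$.
- If it does not exist, destroy all $\tau$ tokens.

To search for $d$, apply Proposition 11 with $t=1,2,4,\dots$, capped at $\tau$. By Proposition 7, the $H$-cell of an iterate determines whether it is an anchor.

**Step 3: the answer.** Links point to larger numbers and each anchor has at most one outgoing link, so they form a forest. By depth-first numbering, find each anchor $c\in[0,n)$ that has $c+n$ as an ancestor, together with the total length of the links between them.

Also find the least $t$ with $F^t(0)\ge n$, by applying Proposition 11 for $n$ steps. Return the smallest of all these lengths and its starting point.

**Running time.** Preprocessing and Steps 1 and 3 take $\tilde O(nb)$ time. In Step 2, each search costs $\tilde O(b)$ per token destroyed, and there are at most $24n$ tokens. So the total is $\tilde O(nb)$. No run exceeds $24n$ steps, so all iterates stay below $30n^2$, as assumed.

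**Correctness.** Every length considered in Step 3 is the size of a valid cover, so it is at least $k$. If $F^k(0)\ge n$, the algorithm returns $k$.

Otherwise Lemma 2 gives a closed orbit with $k$ steps. Extend it periodically and list its anchors in order as $(c_i)_{i\in\mathbb Z}$, with $c_{i+s}=c_i+n$. Let $d_i$ be the number of steps from $c_i$ to $c_{i+1}$. By Theorem 6,
$$\sum_{i=0}^{s-1}(4-d_i)=4s-k\ge0.$$

Start the indexing just after a minimum of the partial sums, as in the usual cycle lemma. After shifting by a multiple of $n$, we have $c_0\in[0,n)$ and
$$\sum_{i=0}^{j}(4-d_i)\ge0\qquad(0\le j<s).$$

All of $c_0,\dots,c_s$ lie in $[0,2n)$. By induction on $j<s$, the anchor $c_j$ holds at least
$$4+\sum_{i=0}^{j-1}(4-d_i)\ge d_j$$
tokens when it is processed. So the link $c_j\to c_{j+1}$ is recorded and the surplus is passed on. These links lead from $c_0$ to $c_0+n$ and have total length $k$. The algorithm therefore returns $k$.

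**Output.** The returned start $x$ is an anchor, so it has $O(b)$ bits. Proposition 11 gives the cells, and hence the edges, of all its iterates. Propositions 11 and 9 give the $i$-th chain and its guard exactly in $\tilde O(ib)$ further time. Summing over $i\le k$ gives $\tilde O(k^2b)$. ∎

## 8. Explicit greedy solutions can have quadratic size

The following example is analogous to those for minimum-link paths [12]. Let $f$ be the piecewise linear interpolant of $x^2$ at the integers, and let
$$P=\{(x,y):0\le x\le m,\ f(x)\le y\le f(x)+4/9\}.$$
Here $n=2m+2$ and $b=O(\log n)$. Parametrize the floor by $x$, and let $\lambda(u)$ be the last floor point visible from the floor point $u$.

The floor is convex, so moving a guard vertically down to the floor preserves its view of floor points. Hence $F(u)=\lambda(\lambda(u))$ whenever this value is less than $m$.

After a shear and a translation, the floor near an interior integer $i$ is $y=|x|$. The chord from $(-p,p)$ to $(q,q)$, with $0<p,q\le1$, lies in $P$ exactly when $2pq/(p+q)\le4/9$. So for $0\le s<1/3$,
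$$\lambda(i-1+s)=i+\mu(s),\qquad \mu(s)=\frac{2(1-s)}{7-9s},\qquad \frac13-\mu(s)=\frac{1/3-s}{7-9s}.$$

It follows that $0<1/3-\mu^t(0)\le4^{-t}/3$, so $\mu^t(0)$ has denominator at least $4^t$. Thus $F^t(0)$ has denominator at least $16^t$ whenever $2t<m$.

The greedy solution started at vertex $0$ therefore occupies $\Omega(n^2)$ bits. Any algorithm that writes it out as fractions takes quadratic time. Theorem 1 solves these instances in $n\,\mathrm{polylog}\,n$ bit operations.

## References

1. E. W. Robson, J. Spalding-Jamieson, D. W. Zheng. The analytic arc cover problem and its applications to contiguous art gallery, polygon separation, and shape carving. arXiv:2412.15567.
2. M. C. R. Merrild, C. M. Rysgaard, J. K. R. Schou, R. Svenning. The contiguous art gallery problem is solvable in polynomial time. arXiv:2412.13938.
3. A. Biniaz, A. Maheshwari, J. S. B. Mitchell, S. Odak, V. Polishchuk, T. Shermer. Contiguous boundary guarding. arXiv:2412.15053. Papers [1–3] were merged as article 20 of SoCG 2025.
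4. S. de Berg, J. Conradi, I. van der Hoog, F. Staals. Simpler and faster contiguous art gallery. arXiv:2508.09734.
5. S. de Berg, J. Conradi, I. van der Hoog, E. Rotenberg. The contiguous art gallery problem is in $\Theta(n\log n)$. arXiv:2511.02960.
6. L. J. Guibas, J. Hershberger. Optimal shortest path queries in a simple polygon. *J. Comput. Syst. Sci.* 39 (1989).
7. S. K. Ghosh. *Visibility Algorithms in the Plane.* Cambridge University Press, 2007. Also P. Bose, A. Lubiw, J. I. Munro. Efficient visibility queries in simple polygons. *Comput. Geom.* 23 (2002).
8. N. Megiddo. Combinatorial optimization with rational objective functions. *Math. Oper. Res.* 4 (1979). Also Linear-time algorithms for linear programming in $\mathbb R^3$ and related problems. *SIAM J. Comput.* 12 (1983).
9. A. Schönhage. Schnelle Berechnung von Kettenbruchentwicklungen. *Acta Informatica* 1 (1971).
10. V. Y. Pan. Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding. *J. Symbolic Comput.* 33 (2002).
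11. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7 (1987).
12. S. Kahan, J. Snoeyink. On the bit complexity of minimum link paths: superquadratic algorithms for problems solvable in linear time. *Comput. Geom.* 12 (1999).
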